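\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{assumption}[theorem]{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbf L}
\newcommand{\AAA}{\mathcal A}
\newcommand{\CCC}{\mathcal C}
\newcommand{\DDD}{\mathcal D}
\newcommand{\HHH}{\mathcal H}
\newcommand{\PPP}{\mathcal P}
\newcommand{\OG}{\mathrm O}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Nef}{\mathrm{Nef}}
\newcommand{\ol}{\overline}
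\newcommand{\intf}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\set}[2]{\{\, #1 \mid #2 \,\}}

\begin{document}

\title[Cusps of the Conway chamber and $K3$ surfaces]
{Cusps of the Conway chamber and a sharp bound for the projective models of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the maximal height of a lattice vector of square norm $d$ in a Conway chamber
is $23d+47$ for $d\ne 4$ and $140$ for $d=4$,
and we determine the whole set of heights for all large $d$.
This gives the optimal form of Shimada's bound for the projective models of certain $K3$ surfaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}
A $K3$ surface $X$ in characteristic $\ne 2$ has, modulo $\Aut(X)$,
finitely many projective models of each degree $d$
(Sterk~\cite{Sterk}, Lieblich and Maulik~\cite{LM}).
Shimada~\cite{ShimadaHoles} made this finiteness effective for the surfaces
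to which Borcherds' method (\cite{B87}, \cite{B98}) applies.
He deduced it from an inequality for the vectors of square norm $d$ in a Conway chamber
of the even unimodular lattice $\LL$ of signature $(1,25)$.
In this paper we find the best possible form of this inequality for every $d$,
together with all cases of equality.
\par
We begin with notation.
The form of $\LL$ is written $\intf{x,y}$, and $x^2:=\intf{x,x}$.
Let $\PPP_{\LL}$ be one of the two components of $\set{x\in\LL\otimes\R}{x^2>0}$,
and let $\OG^+(\LL)$ be the group of isometries of $\LL$ preserving it.
Isometries act from the right.
A \emph{root} of $\LL$ is a vector $r\in\LL$ with $r^2=-2$.
The reflections $x\mapsto x+\intf{x,r}\,r$ in the roots generate a group $W_{\LL}$,
and their mirrors cut $\PPP_{\LL}$ into closed chambers, the \emph{Conway chambers}.
For a positive-definite lattice $M$, we write $(\lambda,\mu)$ for the form and $\norm{\lambda}$ for the length,
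we call the vectors of square norm $2$ roots,
and we denote by $M^-$ the lattice with the opposite form.
The symbols $A_n$, $D_n$, $E_n$ stand for finite root systems and their root lattices.
\par
Let $\Lambda$ be the Leech lattice.
A \emph{Weyl vector} is a primitive isotropic vector $w\in\LL$ in the closure $\ol{\PPP}_{\LL}$
with $w^{\perp}/\Z w\cong\Lambda^-$.
The roots $r$ with $\intf{r,w}=1$ are the \emph{Leech roots} of $w$, and we put
$$
\DDD(w):=\set{x\in\PPP_{\LL}}{\intf{x,r}\ge 0\ \text{for every Leech root $r$ of $w$}}.
$$
\begin{theorem}[Conway~\cite{Conway}]\label{thm:Conway}
Each $\DDD(w)$ is a Conway chamber, whose simple roots are the Leech roots of $w$.
Each Conway chamber is $\DDD(w)$ for exactly one Weyl vector $w$.
\end{theorem}
The number $\intf{x,w}$ is called the \emph{height} of $x$.
Shimada~\cite[Theorem~1.2]{ShimadaHoles} proved that every $v\in\DDD(w)\cap\LL$ with $v^2=d$ satisfies
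\begin{equation}\label{eq:Shimada}
\intf{v,w}\le\frac{\sqrt{1081}\,(529\,d+1)}{23}=756.20\cdots d+1.42\cdots.
\end{equation}
Our main result is the following.
\begin{theorem}\label{thm:main}
Let $w$ be a Weyl vector and $d$ an even positive integer.
The maximum of $\intf{v,w}$ over the vectors $v\in\DDD(w)\cap\LL$ with $v^2=d$ is equal to
$$
\psi(d):=\begin{cases}23\,d+47&\text{if $d\ne 4$,}\\ 140&\text{if $d=4$.}\end{cases}
$$
The vectors attaining the maximum form one orbit under the stabilizer of $\DDD(w)$ in $\OG^+(\LL)$.
\end{theorem}
The extremal vectors are written down in Section~\ref{sec:proof}.
More generally, one can ask for the whole set
$$
\HHH(d):=\set{\intf{v,w}}{v\in\DDD(w)\cap\LL,\ v^2=d}.
$$
Recall that a \emph{Niemeier lattice} is an even positive-definite unimodular lattice of rank $24$.
There are $23$ of them other than $\Lambda$.
For each such $N$, the root system has rank $24$,
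and its components have a common Coxeter number $h=h_N$.
These numbers form the set
$$
\CCC:=\{2,3,4,5,6,7,8,9,10,12,13,14,16,18,22,25,30,46\},
$$
and $h=46$ occurs only for the lattice $N(D_{24})$ with root system $D_{24}$
(see~\cite[Chapters~16 and~18]{CS}).
We choose positive roots in $N$, denote half of their sum by $\rho=\rho_N$, and put
$$
\AAA_N:=\set{\xi\in N\otimes\R}{0\le(\xi,\beta)\le 1\ \text{for every positive root $\beta$}}.
$$
Let $\HHH_{\infty}(d)$ be the set of the numbers
$$
\frac{h\,d}{2t}+\frac{\norm{t\rho-h\lambda}^2}{2ht},
$$
where $N\not\cong\Lambda$ is a Niemeier lattice, $t$ is a positive integer with $2t^2\le d$,
and $\lambda$ is a point of the finite set $N\cap t\AAA_N$ with $\norm{\lambda}^2\equiv-d\bmod 2t$.
\begin{theorem}\label{thm:heights}
{\rm (1)} For every even positive integer $d$, we have
$$
\HHH_{\infty}(d)\;\subset\;\HHH(d)\;\subset\;\HHH_{\infty}(d)\cup\set{b\in\Z_{>0}}{b\le 70\sqrt d}.
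$$
The second inclusion is an equality for all sufficiently large $d$.
\par
{\rm (2)} The least positive integer not in $\HHH(d)$ is $\gamma\,d^{2/3}+O(d^{1/2})$, where
$$
\gamma:=(23^2\cdot 47)^{1/3}=29.18\cdots.
$$
\par
{\rm (3)} We have
$$
\lim_{d\to\infty}\frac{|\HHH(d)|}{d^{2/3}}=\int_0^1F(u)\,du,
\quad\text{where}\quad
F(u):=\max_{h\in\CCC}\left(\frac{h^2(h+1)}{4\,(\lceil hu\rceil-hu)}\right)^{1/3}.
$$
\end{theorem}
The threshold for $d$ in (1) is effective but very large.
Below it, we do not decide exactly which integers $b\le 70\sqrt d$ are heights.
\par
We turn to $K3$ surfaces, in the setting of~\cite[Section~1]{ShimadaHoles}.
Let $X$ be a projective $K3$ surface over $\C$, or a supersingular $K3$ surface in odd characteristic,
whose N\'eron--Severi lattice $S_X$ has rank $>1$.
Let $\PPP(X)$ be its positive cone, and $\Nef(X)$ the set of nef classes in $\PPP(X)$.
Let $G_X$ be the group of isometries of $S_X$ that preserve $\PPP(X)$ and the period of $X$;
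over $\C$, the latter means that they extend to Hodge isometries of $H^2(X,\Z)$.
By the Torelli theorem, the image of $\Aut(X)$ in $\OG(S_X)$ is the stabilizer of $\Nef(X)$ in $G_X$.
\begin{assumption}\label{assumption:emb}
The lattice $S_X$ is primitively embedded in $\LL$ with $\PPP(X)\subset\PPP_{\LL}$,
its orthogonal complement $R$ admits no embedding into $\Lambda^-$,
and every element of $G_X$ extends to an isometry of $\LL$.
\end{assumption}
The sets $\PPP(X)\cap\DDD(w)$ with nonempty interior in $\PPP(X)$ are called \emph{induced chambers}.
The cone $\Nef(X)$ is a union of induced chambers.
Under Assumption~\ref{assumption:emb}, they fall into finitely many $G_X$-orbits~\cite{ShimadaAlgo}.
Let $\PPP(X)\cap\DDD(w_i)$, $0\le i<m$, be representatives contained in $\Nef(X)$,
and let $a_i$ be the orthogonal projection of $w_i$ to $S_X\otimes\R$.
An element of $G_X$ that carries an induced chamber in $\Nef(X)$ to one of these representatives preserves $\Nef(X)$.
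Hence every point of $\Nef(X)$ is moved into some $\DDD(w_i)$ by $\Aut(X)$,
and Theorem~\ref{thm:main} gives part (1) of the next statement.
Part (2) is proved in Section~\ref{sec:examples}.
\begin{corollary}\label{cor:K3}
Suppose that Assumption~\ref{assumption:emb} holds, and let $d$ be an even positive integer.
\par
{\rm (1)} For each nef class $v\in S_X$ with $v^2=d$,
we have $\intf{v^g,a_i}\le\psi(d)$ for some $g\in\Aut(X)$ and some $i$.
\par
{\rm (2)} If $R$ has rank $\le 12$ and embeds primitively into $D_{23}^-$,
then there is a nef class $v\in S_X$ with $v^2=d$
such that $\intf{v^g,a_i}\ge\psi(d)$ for all $g\in\Aut(X)$ and all $i$.
\end{corollary}
\begin{example}\label{example:Fermat}
For the Fermat quartic surface in characteristic $3$,
one can take $R=(A_2\oplus A_2)^-$ and $m=1$, with $a_0$ the hyperplane class~\cite{KS}.
Thus every nef class of self-intersection number $d>0$ is equivalent under $\Aut(X)$
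to a class of degree $\le\psi(d)$ in $\mathbb P^3$,
and this bound cannot be lowered for any $d$.
\end{example}
Besides~\cite{ShimadaHoles}, the closest earlier work is that of Borcherds (\cite{BThesis}, \cite{B00}).
He classified the vectors of square norm $2$ and $4$,
so the cases $d=2,4$ of Theorem~\ref{thm:main} can be read from his tables.
He also computed the heights of the vectors that turn out to be extremal~\cite[Lemma~2.4 and Example~2.9]{B00}.
His recursion for heights~\cite[Lemma~2.3]{B00} offers another route to Theorem~\ref{thm:main},
by induction on $d$; we borrow his argument for the case $d=2$.
To our knowledge, \eqref{eq:Shimada} is the best bound for general $d$ stated so far,
and Theorem~\ref{thm:heights} is new.
\par
The proof of~\eqref{eq:Shimada} is a computer calculation over the $307$ classes of holes of $\Lambda$.
Our proofs need neither a computer nor the list of shallow holes.
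Their main ingredient is Proposition~\ref{prop:dichotomy}:
a real point $x\in\DDD(w)$ of height $>70\sqrt{x^2}$ lies so close to a cusp
that the chamber looks there like a cylinder over the alcove $\AAA_N$.
\par
The paper is organized as follows.
In Section~\ref{sec:cusps}, we describe the chamber and the height near a cusp.
In Section~\ref{sec:faces}, we decompose a point along a flag of faces and prove Proposition~\ref{prop:dichotomy}.
Theorems~\ref{thm:main} and~\ref{thm:heights} are proved in Sections~\ref{sec:proof} and~\ref{sec:proof2}.
Section~\ref{sec:examples} completes the proof of Corollary~\ref{cor:K3} and contains examples.

\section{Cusps of a Conway chamber}\label{sec:cusps}
We fix a Weyl vector $w$ and put $\DDD:=\DDD(w)$.
The closure $\ol{\DDD}$ of $\DDD$ in $\LL\otimes\R$ consists of the points $x\in\ol{\PPP}_{\LL}$
with $\intf{x,r}\ge 0$ for all Leech roots $r$.
\begin{definition}
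A \emph{cusp} is a primitive isotropic vector $z\in\ol{\DDD}\cap\LL$ other than $w$.
\end{definition}
For a primitive isotropic vector $z\in\ol{\PPP}_{\LL}\cap\LL$,
we can write $\LL=U\oplus N^-$,
where $U$ is a hyperbolic plane and $N$ is a Niemeier lattice, called the \emph{type} of $z$,
in such a way that $z=(1,0,0)$ and
$$
\intf{(a,t,\lambda),(a',t',\lambda')}=at'+a't-(\lambda,\lambda').
$$
For $x=(a,t,\lambda)$, we have $t=\intf{x,z}$, which is positive if $x\in\PPP_{\LL}$.
If $x'=(a',t',\lambda')$ and $t,t'>0$, then expanding the right-hand side shows that
\begin{equation}\label{eq:basic}
\intf{x,x'}=\frac{tt'}{2}\left(\left\Vert\frac{\lambda}{t}-\frac{\lambda'}{t'}\right\Vert^2+\frac{x^2}{t^2}+\frac{x'^2}{t'^2}\right).
\end{equation}
\begin{lemma}\label{lem:Leech}
{\rm (1)} Every nonzero isotropic vector in $\ol{\DDD}$ is a positive multiple of $w$ or of a cusp.
\par
{\rm (2)} If $x\in\DDD$ has height $b$, then $\intf{x,r}\le x^2/(2b)$ for some Leech root $r$.
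\par
{\rm (3)} Let $b$ be a positive integer and $d$ an even positive integer.
If $d\ge 2b^2$, then $b\in\HHH(d)$. If $b\in\HHH(d)$, then $b\in\HHH(d+2b)$.
\par
{\rm (4)} For $y\in\ol{\PPP}_{\LL}\cap\LL$, there is $g\in W_{\LL}$ such that $y^g\in\ol{\DDD}$
and $\intf{x,y^g}\le\intf{x,y}$ for all $x\in\DDD$.
\end{lemma}
\begin{proof}
We use the coordinates attached to $z=w$, for which $N=\Lambda$.
The Leech roots are the vectors $r_{\mu}=(\norm{\mu}^2/2-1,1,\mu)$ with $\mu\in\Lambda$.
For $x=(a,b,\lambda)$ with $b>0$, formula~\eqref{eq:basic} reads
\begin{equation}\label{eq:Leechroot}
\intf{x,r_{\mu}}=\frac b2\left(\left\Vert\frac{\lambda}{b}-\mu\right\Vert^2+\frac{x^2}{b^2}-2\right).
\end{equation}
The covering radius of $\Lambda$ is $\sqrt 2$ by~\cite[Chapter~23]{CS}, and (2) follows.
If $x\in\ol{\DDD}$ is isotropic and not a multiple of $w$, then $b>0$,
and $\lambda/b$ is at distance $\sqrt 2$ from $\Lambda$.
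So $\lambda/b$ is a vertex of a Voronoi cell, and hence is rational.
Then $x/b$ is rational, which proves (1).
\par
The lattice $\Lambda$ has vectors of every even square norm $\ge 4$.
Hence there is $v=(a,b,\lambda)\in\LL$ with $v^2=d$,
and $v\in\DDD$ by~\eqref{eq:Leechroot} if $d\ge 2b^2$.
The second assertion of (3) follows by adding $w$.
\par
If $\intf{y,r}<0$ for a Leech root $r$,
then the reflection in $r$ decreases the non-negative integer $\intf{y,w}$
and does not increase $\intf{x,y}$ for $x\in\DDD$.
Repeating this step gives (4).
\end{proof}
We recall three identities for an irreducible root system of type $A$, $D$ or $E$.
Let $n$ be its rank, $h$ its Coxeter number, $\rho$ half the sum of its positive roots,
and $\theta$ its highest root. For $\xi$ in the span of the roots, we have
\begin{equation}\label{eq:rootfacts}
\norm{\rho}^2=\frac{n\,h(h+1)}{12},\qquad(\rho,\theta)=h-1,\qquad\sum_{\beta>0}(\xi,\beta)^2=h\norm{\xi}^2.
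\end{equation}
Here $h=n+1,\ 2n-2,\ 12,\ 18,\ 30$ for $A_n$, $D_n$, $E_6$, $E_7$, $E_8$, respectively
(see~\cite[Sections~0.3 and~1.1]{BThesis}).
In particular, $\norm{\rho_N}^2=2h_N(h_N+1)$.
\par
The expression for $w$ in the next lemma is well known.
It underlies the holy constructions of $\Lambda$ (\cite[Chapter~24]{CS}, \cite{B85}).
\begin{lemma}\label{lem:cusp}
The types of the cusps are exactly the Niemeier lattices $N\not\cong\Lambda$.
For a cusp $z$ of type $N$, the coordinates can be chosen so that $w=(h+1,h,\rho)$
and the following hold for $x=(a,t,\lambda)\in\PPP_{\LL}$.
\begin{itemize}
\item[(a)] If $x\in\DDD$, then $\lambda\in t\AAA_N$.
\item[(b)] If $\lambda\in t\AAA_N$ and $\intf{x,r}\ge 0$ for all roots $r$ with $\intf{r,z}>0$, then $x\in\DDD$.
\item[(c)] If $\lambda\in t\AAA_N$ and $x^2\ge 2t^2$, then $x\in\DDD$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $U\oplus N^-\cong\LL$, each $N\not\cong\Lambda$ is the type of a cusp by Lemma~\ref{lem:Leech}(4).
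\par
Let $z$ be a cusp of type $N$.
The roots orthogonal to $z$ are the vectors $(k,0,\beta)$ with $k\in\Z$ and $\beta$ a root of $N$.
Their mirrors are given by $(\lambda/t,\beta)=k$,
and their reflections fix $z$ and act on $\lambda/t$ as the affine Weyl group of $N$.
Hence $x\mapsto\lambda/t$ maps $\DDD$ into one closed alcove $\AAA$,
where $\AAA=N\otimes\R$ if $N$ has no roots.
Every Leech root $r$ satisfies $\intf{r,z}\ge 0$,
and if $\intf{r,z}=0$, then $\intf{x,r}\ge 0$ whenever $\lambda/t\in\AAA$.
So (a) and (b) hold for $\AAA$, and (c) follows from (b) and~\eqref{eq:basic}.
\par
If $N\cong\Lambda$, then $z$ is a Weyl vector,
and both $\DDD$ and $\DDD(z)$ contain all points of $\PPP_{\LL}$ with $x^2\ge 2t^2$.
This gives $z=w$, which is excluded.
So $N$ has roots.
After moving the decomposition $U\oplus N^-$ by the affine Weyl group, we have $\AAA=\AAA_N$.
By (a) and (c), each facet of $\AAA_N$ gives a wall of $\DDD$.
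Therefore $(0,0,-\alpha)$ and $(1,0,\theta)$ are Leech roots
for each simple root $\alpha$ of $N$ and each highest root $\theta$ of a component.
These conditions, together with $w^2=0$ and~\eqref{eq:rootfacts}, force $w=(h+1,h,\rho)$.
\end{proof}
From now on, the coordinates at a cusp are those of Lemma~\ref{lem:cusp}.
Note that $\intf{z,w}=h$ and $\rho\in N$.
For $x=(a,t,\lambda)$ with $t>0$, formula~\eqref{eq:basic} gives
\begin{equation}\label{eq:height}
\intf{x,w}=ha+(h+1)t-(\rho,\lambda)=\frac{h\,x^2}{2t}+\frac{\norm{t\rho-h\lambda}^2}{2ht}.
\end{equation}
\begin{lemma}\label{lem:interval}
Let $z$ be a cusp of height $h$, let $x\in\DDD$, and put $d:=x^2$ and $t:=\intf{x,z}$. Then
\begin{equation}\label{eq:interval}
\frac{hd}{2t}\;\le\;\intf{x,w}\;\le\;\frac{hd}{2t}+(h+1)t\;\le\;\frac{23\,d}{t}+47\,t.
\end{equation}
If $x\in\LL$ and $t=1$, then $\intf{x,w}=hd/2+h+1$.
\end{lemma}
\begin{proof}
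Put $\xi:=\lambda/t\in\AAA_N$. By~\eqref{eq:rootfacts}, we have
$$
\frac{\norm{\rho-h\xi}^2}{2h}=h+1-(\rho,\xi)+\frac h2\norm{\xi}^2
=h+1-\frac12\sum_{\beta>0}(\xi,\beta)\bigl(1-(\xi,\beta)\bigr).
$$
(This is a form of the ``very strange formula'' of~\cite[Chapter~12]{Kac}.)
The terms of the last sum are non-negative, and they vanish if $\xi\in N$.
Now apply~\eqref{eq:height} and $h\le 46$.
\end{proof}
We note that $hd/(2t)+(h+1)t$ is a decreasing function of $t$ for $0<t\le\sqrt{d/3}$, because $h\ge 2$.

\section{Faces of a Conway chamber and the points of large height}\label{sec:faces}
For $x\in\DDD$, let $J(x)$ be the set of Leech roots orthogonal to $x$.
Then $J=J(x)$ is a set of simple roots of the finite root system formed by the roots orthogonal to $x$,
and $|J|\le 25$.
Let $\rho_J$ be half the sum of the positive roots of this system, so that $\intf{\rho_J,r}=-1$ for $r\in J$.
Then
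$$
w_J:=w+\rho_J
$$
is the orthogonal projection of $w$ to $J^{\perp}$. We put
$$
q(J):=w_J^2=\intf{w,w_J}=-\rho_J^2.
$$
By~\eqref{eq:rootfacts}, $q(J)$ is the sum of $n\,h(h+1)/12$ over the components of $J$.
A component of rank $\le 25$ has Coxeter number $\le 46$,
except for $D_{25}$, whose Coxeter number is $48$. Hence
\begin{equation}\label{eq:4900}
0\le q(J)\le\frac{25\cdot 48\cdot 49}{12}=70^2,
\end{equation}
and $q(J)=70^2$ holds only when $J$ is of type $D_{25}$.
If $J\subset J'$, then $\rho_J$ is orthogonal to $w_{J'}$, and so
\begin{equation}\label{eq:flag}
\intf{w_J,w_{J'}}=q(J').
\end{equation}
\begin{lemma}\label{lem:flag}
Every $x\in\DDD$ can be written as
$$
x=s_0w_{J_0}+\dots+s_kw_{J_k}+y,
$$
where $s_0,\dots,s_k>0$, the sets $J(x)=J_0\subsetneq\dots\subsetneq J_k$ are of the form $J(x')$ with $x'\in\DDD$,
and $y$ is zero or a positive multiple of a cusp.
\end{lemma}
\begin{proof}
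Put $J:=J(x)$ and $x_s:=x-s\,w_J$. All the points $x_s$ are orthogonal to $J$.
The set of $s\ge 0$ with $x_s\in\ol{\DDD}$ is closed and convex.
It is bounded, because $\intf{x_s,x}=x^2-s\intf{w,x}$ is negative for large $s$.
So it is an interval $[0,s_0]$.
The mirrors are locally finite in $\PPP_{\LL}$.
Hence, if $x_s\in\DDD$ and $J(x_s)=J$, then $s<s_0$.
It follows that $s_0>0$,
and that either $x_{s_0}^2=0$, or $x_{s_0}\in\DDD$ and $J(x_{s_0})\supsetneq J$.
In the second case we repeat the construction with $x_{s_0}$.
\par
Since $|J|\le 25$, the process ends with a vector $y\in\ol{\DDD}$ that has $y^2=0$ and is orthogonal to $J_k$.
If $y$ were a positive multiple of $w$, then $J_k$ would be empty,
and $x$ would be a multiple of $w$, contrary to $x^2>0$.
We conclude by Lemma~\ref{lem:Leech}(1).
\end{proof}
\begin{proposition}\label{prop:dichotomy}
Let $x\in\DDD$ and $d:=x^2$, and suppose that $\intf{x,w}\ge 70\sqrt d$.
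Then one of the following holds.
\begin{itemize}
\item[(I)] The set $J(x)$ is of type $D_{25}$, and $\intf{x,w}=70\sqrt d$.
\item[(II)] There is a cusp $z$ with $\intf{x,z}\le\frac{23}{47}\sqrt d$.
\end{itemize}
\end{proposition}
\begin{proof}
Write $x=p+y$ with $p=\sum s_iw_{J_i}$ as in Lemma~\ref{lem:flag}, and put $q_i:=q(J_i)$.
We have $\intf{p,w}=\sum s_iq_i$, and $p^2=\sum_{i,j}s_is_j\,q_{\max(i,j)}\ge 0$ by~\eqref{eq:flag}.
Therefore
\begin{equation}\label{eq:key}
70^2\,p^2-\intf{p,w}^2=\sum_{i,j}s_is_j\,q_{\max(i,j)}\,\bigl(70^2-q_{\min(i,j)}\bigr),
\end{equation}
and every term on the right is non-negative by~\eqref{eq:4900}.
\par
{\bf Case 1.} Suppose that $y=0$.
Then $x=p$, so $\intf{x,w}=70\sqrt d$ and all terms in~\eqref{eq:key} vanish.
Since $d>0$, we have $q_j>0$ for some $j$.
The term with indices $(0,j)$ then gives $q_0=70^2$. Thus (I) holds.
\par
{\bf Case 2.} Suppose that $y=sz$, where $s>0$ and $z$ is a cusp of height $h$.
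Put $t:=\intf{x,z}=\intf{p,z}>0$ and $\delta:=\sqrt{p^2}$.
Then $d=\delta^2+2st$, so that $\delta<\sqrt d$. By~\eqref{eq:key}, we have
$$
70\sqrt d\le\intf{x,w}=\intf{p,w}+sh\le 70\,\delta+\frac{h\,(d-\delta^2)}{2t}.
$$
Subtracting $70\,\delta$ and dividing by $\sqrt d-\delta$,
we get $70\le h(\sqrt d+\delta)/(2t)\le 46\sqrt d/t$.
In particular $t<\sqrt d$.
On the other hand, \eqref{eq:interval} gives $70\sqrt d\le 23d/t+47t$, that is,
$$
(47\,t-23\sqrt d\,)(t-\sqrt d\,)\ge 0.
$$
Hence $47\,t\le 23\sqrt d$, and (II) holds.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\subsection{The extremal vectors}\label{subsec:extremal}
We realize $N=N(D_{24})$ as the set of vectors in $\Z^{24}\cup(\Z+\frac12)^{24}$ with even coordinate sum,
with $\rho=(23,22,\dots,0)$.
The first unit vector $e_1$ lies in $\AAA_N$.
In the coordinates at a cusp $z$ of this type, we have $w=(47,46,\rho)$. We put
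$$
v_d:=(d/2,\,1,\,0)\quad\text{for $d\ne 4$},\qquad v_4:=(2,\,2,\,2e_1).
$$
Then $v_d\in\LL$, $v_d^2=d$, and $\intf{v_d,w}=\psi(d)$.
For $d\ne 4$, we have $v_d\in\DDD$ by Lemma~\ref{lem:cusp}(c).
For a root $r=(a,k,\mu)$ with $k>0$, formula~\eqref{eq:basic} gives
$$
\intf{v_4,r}=k\left(\norm{e_1-\mu/k}^2+1-2/k^2\right).
$$
This is positive for $k\ge 2$.
It is non-negative for $k=1$, because $e_1$ is at distance $1$ from $N$.
So $v_4\in\DDD$ by Lemma~\ref{lem:cusp}(b).

\subsection{The upper bound}
Let $v\in\DDD\cap\LL$ satisfy $v^2=d$ and $b:=\intf{v,w}\ge\psi(d)$.
\begin{claim}\label{claim:upper}
We have $b=\psi(d)$.
If $d\ne 4$, then $\intf{v,z}=1$ for a cusp $z$ of type $N(D_{24})$.
If $d=4$, then the orthogonal complement $v^{\perp}$ of $v$ in $\LL$ is isomorphic to $D_{25}^-$.
\end{claim}
\begin{proof}
{\bf Case 1.} Suppose that $d\ge 6$. Then
$$
23d+47-70\sqrt d=(23\sqrt d-47)(\sqrt d-1)>0.
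$$
By Proposition~\ref{prop:dichotomy}, there is a cusp $z$ such that the integer $t:=\intf{v,z}$
satisfies $1\le t\le 23\sqrt d/47<23d/47$.
By~\eqref{eq:interval}, we have
$$
b\le\frac{23d}{t}+47t=23d+47-(t-1)\left(\frac{23d}{t}-47\right).
$$
Hence $t=1$ and $b=23d+47$, and Lemma~\ref{lem:interval} shows that $z$ has height $46$.
\par
{\bf Case 2.} Suppose that $d=4$. Then $b\ge 70\sqrt d$.
Alternative (II) of Proposition~\ref{prop:dichotomy} is impossible, because $46/47<1$.
So $b=140$, and $v^{\perp}$ contains $D_{25}^-$.
Both lattices have rank $25$ and discriminant $4$, and hence they coincide.
\par
{\bf Case 3.} Suppose that $d=2$.
If $\intf{v,z}=1$ for some isotropic $z\in\LL$,
then we can take $z\in\ol{\DDD}$ by Lemma~\ref{lem:Leech}(4).
Since $b>1$, this $z$ is a cusp.
If $h$ is its height, then $b=2h+1$ by Lemma~\ref{lem:interval}, so $h=46$ and $b=93$.
\par
Assume that there is no such $z$. We derive a contradiction, following~\cite[Section~2]{B00}.
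By Lemma~\ref{lem:Leech}(2), the set $J(v)$ is nonempty.
It is not of type $D_{25}$, because a lattice of discriminant $2$
has no sublattice of finite index with discriminant $4$.
Let $\theta$ be the highest root of a component of $J(v)$.
Then $\intf{\theta,w}\le 45$, and $\intf{\theta,r}\le 0$ for all $r\in J(v)$.
The vector $y:=v-\theta$ is isotropic with $\intf{v,y}=2$,
and it is primitive by our assumption.
\par
Suppose that $\intf{y,r}<0$ for a Leech root $r$.
Then $r\notin J(v)$, so $k:=\intf{v,r}\ge 1$ and $\intf{\theta,r}\ge k+1$.
The Cauchy--Schwarz inequality for $\theta$ and $r-kv/2$ in the definite space $v^{\perp}\otimes\R$
gives $\intf{\theta,r}^2\le 4+k^2$.
Hence $k=1$ and $\intf{\theta,r}=2$.
Then $\theta+r$ is isotropic and $\intf{v,\theta+r}=1$, against our assumption.
Therefore $y\in\ol{\DDD}$, and $y$ is $w$ or a cusp.
We obtain $b=\intf{y,w}+\intf{\theta,w}\le 46+45<\psi(2)$, a contradiction.
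\end{proof}

\subsection{The orbit of extremal vectors}
Let $v$ be as in Claim~\ref{claim:upper}.
If $d\ne 4$, then $v$ and $z$ are a basis of a hyperbolic plane with orthogonal complement $N(D_{24})^-$.
If $d=4$, then $\LL$ is obtained from $\Z v\oplus D_{25}^-$ by gluing two cyclic groups of order $4$,
and the two possible gluings are interchanged by $-1$ on $D_{25}^-$.
The same descriptions apply to $v_d$.
So $v=v_d^{\,g}$ for an isometry $g$, which necessarily lies in $\OG^+(\LL)$.
Write $g=g_1g_2$ with $\DDD^{g_1}=\DDD$ and $g_2\in W_{\LL}$.
The points $v_d^{\,g_1}$ and $v$ of $\DDD$ are equivalent under $W_{\LL}$, and hence are equal.
This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:heights}}\label{sec:proof2}
\subsection{The heights above $70\sqrt d$}
Let $(N,t,\lambda)$ be as in the definition of $\HHH_{\infty}(d)$.
Then $a:=(d+\norm{\lambda}^2)/(2t)$ is an integer,
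and $(a,t,\lambda)$ is a vector of square norm $d$, which lies in $\DDD$ by Lemma~\ref{lem:cusp}(c).
So $\HHH_{\infty}(d)\subset\HHH(d)$ by~\eqref{eq:height}.
Conversely, let $v\in\DDD\cap\LL$ have square norm $d$ and height $b>70\sqrt d$.
At the cusp given by Proposition~\ref{prop:dichotomy}, we have $v=(a,t,\lambda)$
with $2t^2\le d$, $\lambda\in t\AAA_N$, and $\norm{\lambda}^2=2at-d$.
Hence $b\in\HHH_{\infty}(d)$.
This proves the two inclusions in (1). The last assertion of (1) will follow from (2).
\par
By~\eqref{eq:interval}, we have also shown that, for each $b\in\HHH(d)$ with $b>70\sqrt d$,
there are $h\in\CCC$ and $t\in\Z_{>0}$ with
\begin{equation}\label{eq:necessary}
t\le\frac{23}{47}\sqrt d\qquad\text{and}\qquad 0\le b-\frac{hd}{2t}\le(h+1)t.
\end{equation}

\subsection{Construction of vectors with a given height}
We show that~\eqref{eq:necessary} is close to being sufficient.
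\begin{lemma}\label{lem:squares}
Each Niemeier lattice $N\not\cong\Lambda$ has a simple root $\alpha$ with the following property:
every even integer $n\ge 4$ is the square norm of a vector of $N$ orthogonal to $\rho$ and $\alpha$.
\end{lemma}
\begin{proof}
We first find $\kappa_0\in N$ with $\norm{\kappa_0}^2=6$ and $(\kappa_0,\rho)=0$,
and nine mutually orthogonal simple roots $\alpha,\alpha_1,\dots,\alpha_8$ orthogonal to $\kappa_0$.
If the Dynkin diagram has an edge,
let $\kappa_0$ be the difference of a simple root of valency $1$ and its neighbor.
At least $20$ simple roots are orthogonal to $\kappa_0$,
and since the diagram is a forest, at least $10$ of them are mutually orthogonal.
If there is no edge, then the root system is $A_1^{24}$,
and $N$ contains half the sum of the $12$ simple roots in a dodecad of the Golay code.
We obtain $\kappa_0$ by changing six signs in this sum, and we take nine simple roots outside the dodecad.
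\par
For $\epsilon\in\{0,1\}$ and $m_i\in\Z$, the vector $\epsilon\kappa_0+\sum_{i=1}^4m_i(\alpha_{2i-1}-\alpha_{2i})$
is orthogonal to $\rho$ and $\alpha$, and has square norm $6\epsilon+4\sum m_i^2$.
The four-square theorem finishes the proof.
\end{proof}
\begin{proposition}\label{prop:sufficient}
Put $C:=2\cdot 10^5$. Let $h\in\CCC$, and let $t$ be a positive integer with $2t^2\le d$.
Then $\HHH(d)$ contains every integer $b$ with
$$
1\le b-\frac{hd}{2t}\le(h+1)t-C\sqrt t.
$$
\end{proposition}
\begin{proof}
We work at a cusp of height $h$ and type $N$, and take $\alpha$ as in Lemma~\ref{lem:squares}.
Put $e:=b-hd/(2t)$ and $\ell:=\sqrt{2te/h}$.
The hypothesis implies $t>(C/47)^2>10^7$, and hence $100\le\ell\le\sqrt 3\,t$.
By~\eqref{eq:height}, each vector $x=(a,t,\lambda)$ of height $b$ satisfies
\begin{equation}\label{eq:defect}
x^2-d=\ell^2-\norm{(t/h)\rho-\lambda}^2.
\end{equation}
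\par
Choose an integer $i\equiv t-b\bmod h$ with $|i|\le h/2$.
We have $\norm{i\alpha}<33$ and $\sqrt{12}\le\norm{\rho}<66$.
For $j\in\Z$, the vector $\lambda_j:=j\rho+i\alpha\in N$ satisfies $(\rho,\lambda_j)\equiv t-b\bmod h$.
By~\eqref{eq:height}, there is therefore a vector $x_j=(a_j,t,\lambda_j)\in\LL$ of height $b$.
Put
$$
\ell_j:=\norm{(t/h)\rho-\lambda_j},\qquad n_j:=x_j^2-d=\ell^2-\ell_j^2\in 2\Z.
$$
For $j=\lfloor t/h\rfloor$ we have $\ell_j<99$ and so $n_j\ge 4$, while $n_j\to-\infty$ as $j\to-\infty$.
Now let $j$ be the least integer with $n_j\ge 4$.
Then $j\le t/h$, $\ell_j\le\ell$, $n_{j-1}\le 2$, and $\ell_{j-1}\le\ell_j+66$. Hence
$$
n_j=n_{j-1}+\ell_{j-1}^2-\ell_j^2\le 2+132\,\ell+66^2\le 176\,\ell.
$$
Take $\kappa\in N$ orthogonal to $\rho$ and $\alpha$ with $\norm{\kappa}^2=n_j$,
and put $\lambda:=\lambda_j+\kappa$.
The vector $v:=(a_j,t,\lambda)\in\LL$ has height $b$ and square norm $d$, and
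\begin{equation}\label{eq:close}
\norm{\lambda-j\rho}\le 33+\sqrt{176\,\ell}\le 16.6\sqrt{\ell}\le 22\sqrt t.
\end{equation}
\par
By Lemma~\ref{lem:cusp}(c), it remains to show that $\lambda\in t\AAA_N$.
From~\eqref{eq:defect} for $v$ and~\eqref{eq:close}, we get $\ell\ge(t/h-j)\norm{\rho}-22\sqrt t$.
The upper bound for $e$ gives
$$
\frac{\ell}{\norm{\rho}}=\frac th\sqrt{\frac{e}{(h+1)t}}
\le\frac th\left(1-\frac{C\sqrt t}{2(h+1)t}\right)\le\frac th-\frac{C\sqrt t}{4324}.
$$
Therefore $j\ge(C/4324-22/\sqrt{12}\,)\sqrt t\ge 32\sqrt t$.
For a positive root $\beta$, we now have $|(\lambda-j\rho,\beta)|\le 22\sqrt{2t}\le j$
and $1\le(\rho,\beta)\le h-1$.
Thus $0\le(\lambda,\beta)\le jh\le t$, as required.
\end{proof}

\subsection{The first gap}
Let $b_1(d)$ be the least positive integer not in $\HHH(d)$.
Part (2) of Theorem~\ref{thm:heights} is the combination of the next two claims.
\begin{claim}\label{claim:gap1}
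We have $b_1(d)\le\gamma\,d^{2/3}+O(d^{1/3})$.
\end{claim}
\begin{proof}
Let $d$ be large, and put $k:=\lfloor d^{1/3}/(2\gamma)\rfloor-1$ and $b:=\lceil d/(2k)\rceil-1$.
Then $b=\gamma\,d^{2/3}+O(d^{1/3})$, and $b>70\sqrt d$.
Suppose that $b\in\HHH(d)$, and take $h$ and $t$ as in~\eqref{eq:necessary}.
From $hd/(2t)\le b<d/(2k)$, we get $t\ge hk+1$.
The monotonicity noted after Lemma~\ref{lem:interval} then gives
$$
\frac{d}{2k}-1\le b\le\frac{hd}{2(hk+1)}+(h+1)(hk+1).
$$
It follows that
$$
d\le 2k(hk+1)\bigl((h+1)(hk+1)+1\bigr)<2\cdot 46^2\cdot 47\,(k+1)^3=\bigl(2\gamma(k+1)\bigr)^3\le d,
$$
which is absurd.
\end{proof}
\begin{claim}\label{claim:gap2}
We have $b_1(d)\ge\gamma\,d^{2/3}-O(d^{1/2})$.
\end{claim}
\begin{proof}
Put $d_1(b):=(b/\gamma)^{3/2}(1+Cb^{-1/4})$.
We show that there is a constant $b_0$ such that $b\in\HHH(d)$ for all $b\ge b_0$ and all even $d\ge d_1(b)$.
By Lemma~\ref{lem:Leech}(3), we may assume that $d\le d_1(b)+2b$.
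Put $t:=\lceil 23d/(b-1)\rceil$ and $e:=b-23d/t$. Then
$$
1\le e\le 1+\frac bt,\qquad t\ge\frac{23d}{b}\ge\sqrt{\frac{b}{47}}\;(1+Cb^{-1/4}),
$$
and $t=(1+o(1))\sqrt{b/47}$ as $b\to\infty$.
For large $b$, we thus have $t\le\sqrt b$ and $2t^2\le d$.
Since $b/t\le\sqrt{47b}$, we also have
$$
47t-e\ge\sqrt{47}\,C\,b^{1/4}-1\ge C\sqrt t.
$$
So $b\in\HHH(d)$ by Proposition~\ref{prop:sufficient} with $h=46$.
\par
Now let $d\ge 2b_0^2$. By Lemma~\ref{lem:Leech}(3), we have $b_1(d)\ge b_0$, and hence $d<d_1(b_1(d))$.
Since $b_1(d)=O(d^{2/3})$ by Claim~\ref{claim:gap1},
this gives $(b_1(d)/\gamma)^{3/2}\ge d-O(d^{5/6})$, and the claim follows.
\end{proof}

\subsection{The number of heights}
We prove part (3).
The function $F$ has period $1$.
On $[0,1]$ it is integrable, and it is finite and continuous outside a finite set.
Fix $\varepsilon\in(0,1)$ and let $d\to\infty$.
For a positive integer $b$, we put
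$$
\eta:=b/d^{2/3},\qquad u:=d/(2b).
$$
\par
Let $b\in\HHH(d)$ with $\eta\ge\varepsilon$, and take $h$ and $t$ as in~\eqref{eq:necessary}.
Then $e:=b-hd/(2t)$ satisfies $0\le e\le 23\sqrt d$, and $hu/t=1-e/b$.
So $t\ge\lceil hu\rceil$ and $t=(1+o(1))\,hu$, uniformly in $b$.
If $\eta>1/\varepsilon$, then $t\le 24\,\varepsilon d^{1/3}$.
Each pair $(h,t)$ accounts for at most $47t+1$ heights,
so there are $O(\varepsilon^2d^{2/3})$ heights with $\eta>1/\varepsilon$.
There are at most $\varepsilon d^{2/3}$ heights with $\eta<\varepsilon$.
\par
Consider now the integers $b$ with $\varepsilon\le\eta\le 1/\varepsilon$, for which $u$ is of order $d^{1/3}$.
Whenever $t=(1+o(1))\,hu$, the number $e=b-hd/(2t)$ satisfies
\begin{equation}\label{eq:ratio}
\frac{e}{(h+1)t}=\frac{b\,(t-hu)}{(h+1)t^2}=(1+o(1))\,\frac{4\eta^3\,(t-hu)}{h^2(h+1)}.
\end{equation}
If $b\in\HHH(d)$, then the left-hand side is at most $1$ for the pair $(h,t)$ above.
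Hence, for large $d$,
\begin{equation}\label{eq:outer}
\eta\le(1+\varepsilon)F(u).
\end{equation}
Conversely, suppose that
\begin{equation}\label{eq:inner}
\eta\le(1-\varepsilon)F(u),\qquad\text{and}\qquad\lceil hu\rceil-hu\ge\varepsilon\ \text{ for all $h\in\CCC$}.
\end{equation}
Choose $h$ attaining the maximum in $F(u)$, and put $t:=\lceil hu\rceil$.
By~\eqref{eq:ratio}, the ratio $e/((h+1)t)$ stays in a compact subinterval of $(0,1)$
that depends only on $\varepsilon$.
Since $t$ is of order $d^{1/3}$, Proposition~\ref{prop:sufficient} gives $b\in\HHH(d)$ for large $d$.
\par
The points $(u\bmod 1,\ \eta)$ become equidistributed in $(\R/\Z)\times[\varepsilon,1/\varepsilon]$.
Indeed, the values of $\eta$ are equally spaced.
While $u$ runs between two consecutive integers $k$ and $k+1$,
the value of $\eta$ changes by $o(1)$,
and consecutive values of $u$ differ by $(1+o(1))\,2k^2/d=o(1)$.
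The regions defined by~\eqref{eq:outer} and~\eqref{eq:inner} have boundaries of measure zero.
So the number of points in each of them, divided by $d^{2/3}$, tends to its area.
Both areas tend to $\int_0^1F(u)\,du$ as $\varepsilon\to 0$.
This completes the proof of Theorem~\ref{thm:heights}. \qed

\section{Examples and remarks}\label{sec:examples}
We first show that the extremal vectors occur on $K3$ surfaces.
\begin{proof}[Proof of Corollary~\ref{cor:K3}(2)]
In the coordinates of Section~\ref{subsec:extremal},
the vectors $(0,0,\lambda)\in\LL$ with $(\lambda,e_1)=0$ form a primitive sublattice
that is isomorphic to $D_{23}^-$ and orthogonal to $v_d$.
So $v_d$ is orthogonal to a primitive sublattice $R'\cong R$ of $\LL$.
By Nikulin~\cite[Theorem~1.14.4]{Nikulin},
a primitive embedding of an even negative-definite lattice of rank $n$ into $\LL$
is unique up to $\OG(\LL)$ if its discriminant group is generated by at most $24-n$ elements.
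This condition holds for $n\le 12$.
Hence an isometry of $\LL$ maps $R'$ to $R$,
and after multiplying by $-1$ if necessary, it lies in $\OG^+(\LL)$.
It maps $v_d$ into $S_X\cap\PPP(X)$.
Applying reflections in roots of $S_X$, we obtain a nef class $v$ in the $\OG^+(\LL)$-orbit of $v_d$.
\par
By Assumption~\ref{assumption:emb}, the class $v^g$ lies in the same orbit for every $g\in\Aut(X)$.
Therefore $\intf{v^g,a_i}=\intf{v^g,w_i}=\intf{v_d,w'}$ for some Weyl vector $w'$.
By Lemma~\ref{lem:cusp}, the only Weyl vector in $\ol{\DDD}$ is $w$.
So Lemma~\ref{lem:Leech}(4) gives $\intf{v_d,w'}\ge\intf{v_d,w}=\psi(d)$.
\end{proof}
\begin{example}
The hypothesis of Corollary~\ref{cor:K3}(2) holds whenever $R$ is a root lattice of rank $\le 12$
whose Dynkin diagram is a subdiagram of $D_{23}$.
Besides Example~\ref{example:Fermat}, this covers the singular $K3$ surface of discriminant $7$,
for which one can take $R=A_6^-$ and $m=1$, with $a_0^2=28$ (see~\cite{Ujikawa}).
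\end{example}
\begin{example}
The table compares the integer part of the bound~\eqref{eq:Shimada} with the maximum $\psi(d)$.
$$
\begin{array}{c|ccccc}
d&2&4&6&8&10\\ \hline
\text{\eqref{eq:Shimada}}&1513&3026&4538&6051&7563\\
\psi(d)&93&140&185&231&277
\end{array}
$$
\end{example}
\begin{example}
Let $d\ge 70$.
If $v\in\DDD\cap\LL$ has square norm $d$ and height $>23d/2+94$,
then its height exceeds $70\sqrt d$.
By~\eqref{eq:interval} and the monotonicity in $t$,
the cusp $z$ of Proposition~\ref{prop:dichotomy} satisfies $\intf{v,z}=1$.
Hence the three largest elements of $\HHH(d)$ are
$$
23\,d+47,\qquad 15\,d+31,\qquad \frac{25}{2}\,d+26,
$$
which come from $h=46,30,25$, and all other elements are at most $23d/2+94$.
\end{example}
\begin{remark}
The constant $70$ in Proposition~\ref{prop:dichotomy} is optimal,
because $v_4$ has height $70\sqrt 4$ and does not satisfy (II).
Both this constant and the exceptional value $\psi(4)$ come from the identity
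$q(D_{25})=0^2+1^2+\dots+24^2=70^2$,
which also gives the Lorentzian construction of the Leech lattice in~\cite[Chapter~26]{CS}.
\end{remark}

\end{document}
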